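# Graphs with minimal weighted Szeged index need not be trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bok, Furtula, Jedličková and Škrekovski conjectured that, among connected graphs of a given order, the minimum weighted Szeged index is attained by a tree. We disprove this conjecture: a unicyclic graph of order 48 has index 33978, while the minimum over trees of that order is 34016. We then show that the conjecture holds for bipartite graphs of every order, and that it holds asymptotically for all graphs, since both minima equal $5n^2\log_2 n+O(n^2)$. We also lower the known bound on the maximum degree of minimal trees from 16 to 7. No proof relies on a computer search.

## 1 Introduction

The *weighted Szeged index* is a molecular structure descriptor that combines degrees with distances. It was proposed by Ilić and Milosavljević [6]. Let $G=(V,E)$ be a connected graph of order $n\ge2$. For an edge $uv$, let $N_u(uv)$ be the set of vertices strictly closer to $u$ than to $v$, and put $n_u(uv)=|N_u(uv)|$. The index is
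$$
\mathrm{wSz}(G)=\sum_{uv\in E}\bigl(d(u)+d(v)\bigr)\,n_u(uv)\,n_v(uv),
$$
where $d(v)$ is the degree of $v$. We write $w(n)$ for its minimum over connected graphs of order $n$, and $t(n)$ for its minimum over trees of order $n$. A tree attaining $t(n)$ is a *minimal tree*.

Bok, Furtula, Jedličková and Škrekovski [2] posed one conjecture on the maximum of the index and one on its minimum. The first was proved by Cambie [3]. Work on the minimum has concentrated on trees. The minimal trees were computed up to order 25 in [2], and up to order 81 by Hell, Hernández-Cruz and Hosseini [5]. Their degrees were bounded by Atanasov, Furtula and Škrekovski [1].

It was noticed in [2] that several small minimal trees also minimize the atom-bond connectivity (ABC) index. Dimitrov and Du [4] determined the minimal-ABC trees in two steps. Order-preserving transformations first restrict the branches that can occur, and the finite optimization problem that remains is then solved exactly. We apply this scheme to the weighted Szeged index.

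As in [4], a *$B_2$-branch* consists of a vertex, its *center*, together with two pendant paths of length 2. It has five vertices and is attached to the rest of the graph by one edge at its center. Let $U$ be the graph obtained from a triangle by attaching three $B_2$-branches to each of its vertices. Its order is $3(1+15)=48$.

Here we show that $U$ has a smaller index than every tree of order 48 (Theorem 6.1). We also show that a counterexample must contain an odd cycle (Theorem 6.2), and that $t(n)-w(n)=O(n^2)$, which is of lower order than $t(n)$ (Theorem 6.3). Sections 2 and 3 treat trees, and Sections 4 and 5 treat arbitrary graphs. The numerical details are in the appendix.

### 1.1 Some prerequisite results

The conjecture that we settle is the following.

**Conjecture 1.1** ([2, Conjecture 2]). *For every $n$, $w(n)=t(n)$.*

The next result is improved in Section 2 and is not used in our proofs.

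**Theorem 1.2** ([1]). *A minimal tree has maximum degree at most 16.*

We use Menger's theorem in the following form.

**Theorem 1.3** (Menger). *Let $p,q$ be vertices of a digraph such that $q$ is reachable from $p$ and $pq$ is not an arc. If no other vertex lies on all directed $p$–$q$ paths, then there are two internally disjoint directed $p$–$q$ paths.*

Throughout, put
$$
g(s)=s(n-s),\qquad \beta(u)=\sum_{uv\in E}n_u(uv)\,n_v(uv).
$$
Then
$$
\mathrm{wSz}(G)=\sum_{u\in V}d(u)\beta(u). \tag{1}
$$
In a tree, an edge that cuts off $s$ vertices has $n_un_v=g(s)$. Hence the index of a tree is the sum of the distances between all unordered pairs of vertices when each edge $uv$ is given length $d(u)+d(v)$.

## 2 The degrees in minimal trees

Our transformation inserts a new vertex. The first lemma restores the order.

**Lemma 2.1.** *Let $S$ be a tree of order $n+1$ and let $z$ be a vertex of degree at least 2. Give each edge $uv$ length $d(u)+d(v)$, and let $\Sigma$ be the sum of the resulting distances over the unordered pairs in $V(S)\setminus\{z\}$. Then $S$ has a leaf $x$ with $\mathrm{wSz}(S-x)\le\Sigma-d(z)-1$.*

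*Proof.* Denote the distance by $\lambda$, and put $\sigma(v)=\sum_{y\ne z}\lambda(v,y)$. Some component of $S-z$ has at most $n/2$ vertices. Let $x$ be a leaf of $S$ in this component. Each step of the path from $z$ to $x$ approaches at most $n/2$ of the $n$ vertices $y\neq z$ and recedes from the others. Hence $\sigma(x)\ge\sigma(z)$.

Deleting $x$ lengthens no edge, so
$$
\mathrm{wSz}(S-x)\le\Sigma-\sigma(x)+\sigma(z)-\lambda(x,z)\le\Sigma-d(z)-1. \qquad\square
$$

**Theorem 2.2.** *A minimal tree has maximum degree at most 7.*

*Proof.* Assume that a minimal tree $T$ has a vertex $u$ of degree $d\ge8$. Let $q_1\le\dots\le q_d$ be the orders of the components of $T-u$. Put
$$
m=q_3,\qquad Q=q_1+q_2+q_3,\qquad P=n-1-Q,\qquad \pi=q_1q_2+q_1q_3+q_2q_3 .
$$
Apply the following transformation $\mathcal T$: add a new vertex $z$ adjacent to $u$, and move the three smallest components from $u$ to $z$. Now $z$ has degree 4 and $u$ has degree $d-2$. With $\Sigma$ as in Lemma 2.1,
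$$
\Sigma-\mathrm{wSz}(T)=(d+2)g(Q)-(d-4)\sum_{i\le3}g(q_i)-2\sum_{i>3}g(q_i). \tag{2}
$$
Here $g(Q)=Q(P+1)$ and $\sum_{i\le3}g(q_i)=g(Q)+2\pi$.

Since $g(x)+g(y)\ge g(x+y)$, merging $q_8,\dots,q_d$ into one number does not increase the last sum in (2). This leaves five numbers, each at least $m$, with sum $P$. Their squares add up to at most $4m^2+(P-4m)^2$. Therefore
$$
\sum_{i>3}g(q_i)\ge P(Q+1)+8Pm-20m^2 .
$$
Using $d\ge8$, and then $Q\le3m$ and $P\ge5m$, we obtain
$$
\begin{aligned}
\Sigma-\mathrm{wSz}(T)&\le 6Q-8\pi+40m^2-P(16m-4Q+2)\\
&\le 6Q+20Qm-8\pi-40m^2-10m .
\end{aligned}
$$
The last expression increases in $q_1$ and in $q_2$ on $[1,m]$. At $q_1=q_2=m$ it equals $8m-4m^2\le4$.

By Lemma 2.1, some tree of order $n$ has index at most $\mathrm{wSz}(T)+4-5$, a contradiction. $\square$

## 3 The branches of a minimal tree of order 48

In this section $n=48$. This order lies in the range of the computation in [5], where the optimization branch by branch already appears. We give an independent certificate that can be checked by hand.

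Let $T$ be a minimal tree. Root it at a centroid $r$, so that every component of $T-r$ has at most 24 vertices. For $v\ne r$, the *branch* at $v$ consists of $v$ and its descendants. Its *cost* $C(v)$ is the sum of $d(x)\beta(x)$ over its vertices $x$. If $v$ has degree $d$, its branch has order $s$, and its children $v_i$ have branches of orders $s_i$, then
$$
C(v)=d\,g(s)+\sum_{i=1}^{d-1}\bigl(C(v_i)+d\,g(s_i)\bigr). \tag{3}
$$

Appendix A.1 lists numbers $L(1),\dots,L(24)$, with $L(1)=47$, and convex functions $\ell_3,\dots,\ell_7$. It verifies the following inequalities:
$$
L(s)-L(s-1)\le2g(s-1)+2g(s)\qquad(2\le s\le24), \tag{4}
$$
$$
L(s)+d\,g(s)\ge\ell_d(s)\qquad(3\le d\le7,\ 1\le s\le24), \tag{5}
$$
$$
M_d(s):=d\,g(s)+(d-1)\,\ell_d\!\left(\frac{s-1}{d-1}\right)\ge L(s)\qquad(3\le d\le7,\ d\le s\le24). \tag{6}
$$

**Lemma 3.1.** *Every branch of $T$ of order $s$ has cost at least $L(s)$.*

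*Proof.* We use induction on $s$. A leaf has cost $47$. Otherwise the top vertex has degree $d$ with $2\le d\le7$, by Theorem 2.2. For $d=2$ the claim follows from (3) and (4). For $d\ge3$, (3) and (5) give $C(v)\ge d\,g(s)+\sum_i\ell_d(s_i)$. By convexity this is at least $M_d(s)$, and (6) applies. $\square$

**Lemma 3.2.** $t(48)=34016$.

*Proof.* Let $r$ have degree $k$, where $2\le k\le7$, and let its branches have orders $s_1,\dots,s_k$. These add up to 47. By (1) and Lemma 3.1,
$$
\mathrm{wSz}(T)\ge\sum_{i=1}^k\bigl(L(s_i)+k\,g(s_i)\bigr). \tag{7}
$$
For $k=2$ the orders are 23 and 24, and (7) gives $35749$. For $k\ge3$, (5) and convexity give the lower bound $k\,\ell_k(47/k)$:

| $k$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| $k\,\ell_k(47/k)$ | 34259.2 | 33962.4 | 34044 | 34224 | 34624 |

Only $k=4$ needs more care. Put $\varepsilon(s)=L(s)+4g(s)-(876.8\,s-1811.8)$. The right-hand side of (7) equals $33962.4+\sum_i\varepsilon(s_i)$. By Appendix A.1, $\varepsilon(11)=\varepsilon(16)=0$, and $\varepsilon(s)\ge33.8$ for all other $s$.

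If at least two of the orders lie outside $\{11,16\}$, then (7) is at least $34030$. Otherwise three of the orders lie in $\{11,16\}$. They add up to 33, 38 or 43, so the fourth order is 14, 9 or 4. The corresponding values of $\varepsilon$ are $77.6$, $53.6$ and $325.6$. Thus $\mathrm{wSz}(T)\ge34016$.

For equality, give the root four children. Attach three $B_2$-branches to the first child, and two $B_2$-branches to each of the second and third. To the fourth, attach one $B_2$-branch and a pendant path of length 3. By (3), the four branches have costs $10169$, $6205$, $6205$ and $4729$. The root contributes $4(512+407+407+351)=6708$. The total is $34016$. $\square$

## 4 Shortest-path trees

From now on, $G$ is any connected graph of order $n\ge2$. Number its edges $1,2,\dots$, and compare paths with the same ends by three criteria in turn:

1. the number of edges;
2. the sum of $d(u)+d(v)$ over the edges $uv$;
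3. the sum of $2^j$ over the edge numbers $j$.

Let $P_{xy}=P_{yx}$ be the unique smallest path between $x$ and $y$. It is a geodesic, and among the $x$–$y$ geodesics it has the least sum of vertex degrees. Its subpaths are again smallest paths. Hence, for fixed $y$, the paths $P_{xy}$ form a spanning tree $T_y$, which we root at $y$.

Averaging over shortest-path trees is a classical device in network design [8]. The counting of vertex pairs separated by an edge is also standard for the Szeged index; see [7].

**Lemma 4.1.** *Let $n_0(e)$ be the number of vertices equidistant from the ends of the edge $e$. Then*
$$
\frac1n\sum_{y\in V}\mathrm{wSz}(T_y)\le\sum_{e=uv\in E}\bigl(d(u)+d(v)\bigr)\,n_u(e)\,n_v(e)\left(1+\frac{n_0(e)}n\right).
$$
*The inequality is strict if $G$ is not a tree.*

*Proof.* Fix $e=uv$. Put $A=N_u(e)$, $B=N_v(e)$, $a=|A|$, $b=|B|$ and $n_0=n_0(e)$. Let $r_x$ be the number of vertices $y$ with $e\in P_{xy}$. Every such pair has one end in $A$ and the other in $B$. Let $R\le ab$ be the number of these unordered pairs, so that $\sum_{x\in A}r_x=\sum_{y\in B}r_y=R$.

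The edge $e$ belongs to $T_x$ exactly when $r_x>0$, and it then cuts off $r_x$ vertices. Since $r_x\le b$ on $A$ and $r_y\le a$ on $B$,
$$
\begin{aligned}
\sum_{x\in V}g(r_x)&=\sum_{x\in A}r_x\bigl(a+n_0+(b-r_x)\bigr)+\sum_{y\in B}r_y\bigl(b+n_0+(a-r_y)\bigr)\\
&\le(a+b+2n_0)R+(a+b)(ab-R)\le(n+n_0)\,ab .
\end{aligned}
$$
Multiply by $(d(u)+d(v))/n$ and sum over $e$. The degrees in $T_x$ are at most those in $G$, which gives the inequality. If $G$ is not a tree, some degree is strictly smaller in $T_x$, so the inequality is strict. $\square$

The factor in Lemma 4.1 can be close to 2. For general graphs we therefore need a finer count. For distinct vertices $u$ and $y$, define:

- $v_y(u)$, the parent of $u$ in $T_y$;
- $a_y(u)=n_u(uv)$, where $v=v_y(u)$;
- $s_y(u)$, the number of vertices $x$ with $u\in P_{xy}$, which is the order of the branch of $T_y$ at $u$;
- $s_y^*(u)$, the number of those $x$ for which some $x$–$y$ geodesic avoids $u$.

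Put
$$
W(u)=\sum_{y\ne u}\Bigl(d(u)s_y(u)+\bigl(d(u)-1\bigr)s_y^*(u)+a_y(u)-s_y(u)\Bigr).
$$

**Lemma 4.2.** *We have $a_y(u)\ge s_y(u)$ for all $y\neq u$, and $\mathrm{wSz}(G)\ge\sum_uW(u)$.*

*Proof.* Let $j_y(u)$ be the number of vertices $x$ such that $u$ lies on some $x$–$y$ geodesic. Each such $x$ is closer to $u$ than to $v_y(u)$. Thus $a_y(u)\ge j_y(u)\ge s_y(u)$. Also, $y$ is closer to $v_y(u)$ than to $u$, so $\beta(u)\ge\sum_{y\ne u}a_y(u)$. By (1), it suffices to prove
$$
\sum_u\sum_{y\ne u}\bigl(d(u)-1\bigr)\bigl(j_y(u)-s_y(u)\bigr)\ge\sum_u\sum_{y\ne u}\bigl(d(u)-1\bigr)s_y^*(u). \tag{8}
$$

Fix $x\ne y$. Let $I$ be the set of vertices on some $x$–$y$ geodesic, and let $Z$ be the set of vertices on all of them. Direct the edges of these geodesics away from $x$, and apply Theorem 1.3 between consecutive nonadjacent vertices of $Z$. We obtain two geodesics $P'$ and $P''$ whose common vertices are exactly those of $Z$.

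For a vertex set $X$, write $\omega(X)=\sum_{u\in X}(d(u)-1)$. By the choice of $P_{xy}$,
$$
\omega(I)\ge\omega(P')+\omega(P'')-\omega(Z)\ge2\,\omega(P_{xy})-\omega(Z).
$$
Thus $\omega(I\setminus P_{xy})\ge\omega(P_{xy}\setminus Z)$. Summing over the ordered pairs $(x,y)$ gives (8). $\square$

## 5 The contribution of a single vertex

We first distribute the quantity $5n\log_2n$ over the vertices of a rooted tree. This is a variant of the entropy bound for prefix codes. The constant 5 comes from the inequality $5\log_2k\le2(k+1)$ for positive integers $k$, which is an equality at $k=4$.

**Lemma 5.1.** *The vertices of any rooted tree of order $n$ can be given numbers $\Delta(u)$ such that*
$$
\sum_u\Delta(u)\ge5n\log_2n-(10^8+16)\,n
$$
*and the following holds. Suppose that $u$ has $k$ children, that its branch has order $s$, and that the largest branch at a child has order $\rho$ (with $\rho=0$ if $k=0$). Then*

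(a) $\Delta(u)\le2(k+1)s-s^2/n$;

(b) $\Delta(u)\le(n-\rho)/800$ *if* $k\le100$;

(c) $\Delta(u)\le5s\log_2(k+1)$.

The proof is in Appendix A.2. Let $\Delta_y(u)$ denote these numbers for the tree $T_y$.

**Lemma 5.2.** *Every vertex $u$ of $G$ satisfies $W(u)\ge\sum_{y\in V}\Delta_y(u)-100n$.*

*Proof.* We omit the argument $u$ and write $d=d(u)$.

*Case 1: $d>100$.* Here $5\log_2(d+1)\le d/3$. Put $f=\sum_{y\ne u}s_y$, so that $f\ge n-1\ge n/2$. By (c),
$$
\sum_y\Delta_y\le\tfrac d3(f+n)\le df\le W .
$$

*Case 2: $d\le100$.* Choose a neighbor $p$ of $u$ for which $a=n_u(up)$ is smallest, and put $A=N_u(up)$. Then $u\in A$, and $a_y\ge a$ for all $y\ne u$. The sets $N_v(uv)$, taken over the neighbors $v$ of $u$, cover $V\setminus\{u\}$. One of them has at least $(n-1)/100$ vertices, and so
$$
n-a\ge n/200. \tag{9}
$$

Suppose that $u\in P_{xy}$ with $x,y\notin A$. Then $p$ is at least as close as $u$ to both $x$ and $y$. So $p$ lies on an $x$–$y$ geodesic, at the same distance from $x$ as $u$. This geodesic avoids $u$.

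For $y\notin A$, let $\alpha_y$ be the number of $x\in A$ with $u\in P_{xy}$. We have just shown that $s_y^*\ge s_y-\alpha_y$. Since $P_{xy}=P_{yx}$, we also have
$$
\sum_{x\in A\setminus\{u\}}s_x\ge\sum_{y\notin A}(\alpha_y-1).
$$
In the definition of $W$, keep only the term $d\,s_y$ for $y\in A\setminus\{u\}$, and keep all terms for $y\notin A$. This gives
$$
W\ge\sum_{y\notin A}\bigl((2d-2)s_y+\alpha_y+a\bigr)-dn. \tag{10}
$$

For $y\notin A$, put $\tau_y=s_y$ if $v_y=p$, and $\tau_y=0$ otherwise. If $v_y=p$, the branch of $T_y$ at $u$ lies in $A$, so $\alpha_y=s_y\le a$, and $u$ has at most $d-1$ children. If $v_y\ne p$, then $p$ is not a child of $u$ either, because $y\notin A$. In that case $u$ has at most $d-2$ children. In both cases (a) gives
$$
(2d-2)s_y+\alpha_y+a-\Delta_y\ \ge\ a-\tau_y+\frac{\tau_y^2}n\ \ge\ \frac{a-\tau_y}2+\frac{a^2}{4n}.
$$
For the last step, distinguish $\tau_y\ge a/2$ from $\tau_y<a/2$.

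Put $R=\sum_{y\notin A}\tau_y$, so that $R\le a(n-a)$. By (9) and (10),
$$
W+dn-\sum_{y\notin A}\Delta_y\ \ge\ \frac{a(n-a)-R}2+\frac{a^2}{800}\ \ge\ \frac{an-R}{800}. \tag{11}
$$

For $x\in A$, let $\rho_x$ be the order of the branch of $T_x$ at $p$ if $p$ is a child of $u$, and put $\rho_x=0$ otherwise. Both $\sum_{x\in A}\rho_x$ and $R$ count the unordered pairs whose chosen path uses the edge $up$, so they are equal. By (b),
$$
\sum_{x\in A}\Delta_x\le\sum_{x\in A}\frac{n-\rho_x}{800}=\frac{an-R}{800}.
$$
Together with (11), this completes the proof. $\square$

## 6 Main results

Lemma 3.2 leads to a negative answer to Conjecture 1.1.

**Theorem 6.1.** *We have $w(48)\le\mathrm{wSz}(U)=33978<34016=t(48)$. Thus no tree minimizes the weighted Szeged index among connected graphs of order 48.*

*Proof.* The graph $U$ has four kinds of edges.

| Edge | Number | $d(u)+d(v)$ | $n_un_v$ | Contribution |
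|---|---|---|---|---|
| triangle edge | 3 | 10 | $16\cdot16$ | 7680 |
| triangle vertex to a center | 9 | 8 | $5\cdot43$ | 15480 |
| center to a vertex of degree 2 | 18 | 5 | $2\cdot46$ | 8280 |
| pendant edge | 18 | 3 | $1\cdot47$ | 2538 |

The contributions add up to $33978$. The value of $t(48)$ is given by Lemma 3.2. $\square$

An odd cycle is necessary for such an example.

**Theorem 6.2.** *Every connected bipartite graph that is not a tree has a spanning tree with a strictly smaller weighted Szeged index. In particular, Conjecture 1.1 holds within the class of bipartite graphs, for every order.*

*Proof.* In a bipartite graph, $n_0(e)=0$ for every edge $e$. By Lemma 4.1, some $T_y$ satisfies $\mathrm{wSz}(T_y)<\mathrm{wSz}(G)$. $\square$

For arbitrary graphs, the conjecture holds up to a term of lower order.

**Theorem 6.3.** *There is an absolute constant $C$ such that, for all $n\ge2$,*
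$$
5n^2\log_2n-Cn^2\le w(n)\le t(n)\le5n^2\log_2(3n).
$$
*In particular, $t(n)-w(n)=O(n^2)$ and $w(n)/t(n)\to1$.*

*Proof.* By Lemmas 4.2, 5.2 and 5.1, every connected graph $G$ of order $n$ satisfies
$$
\mathrm{wSz}(G)\ge\sum_y\sum_u\Delta_y(u)-100n^2\ge5n^2\log_2n-(10^8+116)\,n^2 .
$$

For the upper bound, fill the levels of the rooted tree with four children per vertex, one level after another, until there are $n$ vertices. The depth $h$ satisfies $4^h\le3n$. Every edge has $d(u)+d(v)\le10$, and every path has at most $2h$ edges. Hence the index is at most $20h\binom n2\le5n^2\log_2(3n)$. $\square$

**Remark 6.4.** We have not tried to optimize $C$. Our results do not decide whether 48 is the smallest order with $w(n)<t(n)$, or whether there are infinitely many such orders.

## A Appendix

### A.1 The branches of order at most 24: verification of (4)–(6)

The function $\ell_d$ is the maximum of the linear functions in its row, so it is convex. Each column heading gives the interval on which that linear function is the maximum. The last entry of a row remains the maximum for all larger $x$.

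| $d$ | $[1,2]$ | $[2,3]$ | $[3,5]$ | $[5,7]$ | $[7,11]$ | $[11,24]$ |
|---|---|---|---|---|---|---|
| 3 | $413x-225$ | $583x-565$ | $654x-778$ | $798x-1498$ | $834.5x-1753.5$ | $855.8x-1987.8$ |
| 4 | $458x-223$ | $626x-559$ | $694x-763$ | $834x-1463$ | $864.5x-1676.5$ | $876.8x-1811.8$ |
| 5 | $503x-221$ | $669x-553$ | $734x-748$ | $870x-1428$ | $894.5x-1599.5$ | |
| 6 | $548x-219$ | $712x-547$ | $774x-733$ | $906x-1393$ | | |
| 7 | $593x-217$ | $755x-541$ | $814x-718$ | $930x-1298$ | | |

The next table defines $L$. It also lists $M_d(s)$ and $e_d(s)=L(s)+d\,g(s)-\ell_d(s)$, both rounded down.

| $s$ | $g$ | $L$ | $M_3$ | $M_4$ | $M_5$ | $M_6$ | $M_7$ | $e_3$ | $e_4$ | $e_5$ | $e_6$ | $e_7$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 47 | 47 | | | | | | 0 | 0 | 0 | 0 | 0 |
| 2 | 92 | 325 | | | | | | 0 | 0 | 0 | 0 | 0 |
| 3 | 135 | 779 | 781 | | | | | 0 | 0 | 0 | 0 | 0 |
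| 4 | 176 | 1317 | 1317 | 1409 | | | | 7 | 8 | 9 | 10 | 11 |
| 5 | 215 | 1847 | 1847 | 2023 | 2203 | | | 0 | 0 | 0 | 0 | 0 |
| 6 | 252 | 2541 | 2541 | 2629 | 2891 | 3157 | | 7 | 8 | 9 | 10 | 23 |
| 7 | 287 | 3227 | 3229 | 3227 | 3569 | 3915 | 4265 | 0 | 0 | 0 | 0 | 24 |
| 8 | 320 | 3982 | 3982 | 3985 | 4237 | 4661 | 5089 | 19 | 22 | 25 | 47 | 80 |
| 9 | 351 | 4729 | 4729 | 4735 | 4895 | 5395 | 5899 | 25 | 29 | 33 | 74 | 114 |
| 10 | 380 | 5470 | 5470 | 5477 | 5709 | 6117 | 6695 | 18 | 21 | 24 | 83 | 128 |
| 11 | 407 | 6205 | 6205 | 6279 | 6513 | 6827 | 7477 | 0 | 0 | 0 | 74 | 122 |
| 12 | 432 | 7073 | 7078 | 7073 | 7307 | 7689 | 8245 | 87 | 91 | 98 | 186 | 235 |
| 13 | 455 | 7859 | 7945 | 7859 | 8091 | 8539 | 8999 | 86 | 92 | 105 | 204 | 252 |
| 14 | 476 | 8637 | 8806 | 8637 | 8930 | 9377 | 9901 | 71 | 77 | 93 | 202 | 247 |
| 15 | 495 | 9407 | 9661 | 9407 | 9759 | 10203 | 10789 | 42 | 46 | 64 | 180 | 220 |
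| 16 | 512 | 10169 | 10546 | 10169 | 10578 | 11017 | 11663 | 0 | 0 | 16 | 138 | 171 |
| 17 | 527 | 11063 | 11426 | 11063 | 11387 | 11881 | 12523 | 83 | 77 | 91 | 216 | 240 |
| 18 | 540 | 11949 | 12299 | 11949 | 12186 | 12733 | 13369 | 152 | 138 | 147 | 274 | 287 |
| 19 | 551 | 12827 | 13167 | 12827 | 12975 | 13573 | 14201 | 207 | 183 | 186 | 312 | 312 |
| 20 | 560 | 13697 | 14028 | 13697 | 13754 | 14401 | 15078 | 248 | 212 | 206 | 330 | 315 |
| 21 | 567 | 14523 | 14884 | 14559 | 14523 | 15217 | 15941 | 240 | 190 | 173 | 292 | 260 |
| 22 | 572 | 15413 | 15733 | 15413 | 15418 | 16021 | 16790 | 289 | 223 | 193 | 306 | 255 |
| 23 | 575 | 16289 | 16577 | 16289 | 16303 | 16813 | 17625 | 318 | 234 | 190 | 294 | 222 |
| 24 | 576 | 17158 | 17435 | 17158 | 17178 | 17593 | 18446 | 334 | 230 | 169 | 263 | 168 |

Inequalities (5) and (6) can be read from the table. In (4), the left-hand sides for $s=2,\dots,6$ are $278, 454, 538, 530, 694$, and the right-hand sides are $278, 454, 622, 782, 934$. For $s\ge7$, the left-hand side is at most $894$ and the right-hand side is at least $1078$.

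For $s\ge11$, the quantity $\varepsilon(s)$ from Lemma 3.2 equals $e_4(s)$. In particular, $\varepsilon(11)=\varepsilon(16)=0$ and $\varepsilon(14)=77.6$. For $s=1,\dots,10$, its values are
$$
1170,\ \ 751.2,\ \ 500.4,\ \ 325.6,\ \ 134.8,\ \ 100,\ \ 49.2,\ \ 59.4,\ \ 53.6,\ \ 33.8 .
$$

### A.2 The numbers $\Delta(u)$: proof of Lemma 5.1

Put $c=5/\ln2<7.22$ and $K=10^8$, and define
$$
\varphi(s)=(s+1)\ln s,\qquad \psi(s)=Kn\sum_{j\ge2}\frac{(s/n)^j}{j(j-1)} .
$$
Let the branches at the children of $u$ have orders $s_1,\dots,s_k$, so that $s=1+\sum_is_i$. Set
$$
\Phi=\varphi(s)-\sum_i\varphi(s_i),\qquad \Psi=\psi(s)-\sum_i\psi(s_i),\qquad \Delta(u)=c\,\Phi-\Psi-8(k+1).
$$
The sum over $u$ telescopes to $c\varphi(n)-Kn-8(2n-1)$, which gives the required lower bound. If $k=0$, then $\Delta(u)<0$ and (a)–(c) hold. Assume that $k\ge1$, and put $\eta=s-\rho$ and $\theta=n-\rho$.

**Two preliminary estimates.** Let $E=\ln s+\sum_is_i\ln(s/s_i)$. Since $s\le(k+1)\rho$, we have $\Phi\le E+\ln(k+1)$.

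Now regard $u$ as one more part, of size 1. Apply concavity first to all $k+1$ parts, and then to the $k$ parts other than a largest child branch. Using also $\rho\ln(s/\rho)\le\eta$, we obtain
$$
\Delta(u)\le cE-\Psi,\qquad E\le s\ln(k+1),\qquad E\le\eta\ln\frac{eks}{\eta}. \tag{12}
$$

Next, for $j\ge2$ we have $s^j-\sum_is_i^j\ge s(s^{j-1}-\rho^{j-1})\ge(j-1)s\eta\rho^{j-2}$. Since $i+2\le3i$ for $i\ge1$, it follows that
$$
\Psi\ge K\eta\,\frac sn\sum_{i\ge0}\frac{(\rho/n)^i}{i+2}\ge\frac K3\,\eta\,\frac sn\left(1+\ln\frac n\theta\right)>0. \tag{13}
$$
Part (c) follows from (12) and (13).

**Proof of (a).** In the first two cases below we show that $\Delta(u)\le(2k+1)s$. This suffices because $s^2/n\le s$.

If $k=1$, then $\eta=1$, and
$$
\Delta(u)\le c\ln(2es)-16\le c\ln s\le3s .
$$

Suppose that $k\ge2$ and $\eta\le s/10$. The last bound in (12) increases with $\eta$, so
$$
\Delta(u)\le\frac{cs}{10}\ln(10ek)\le(2k+1)s .
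$$

Suppose that $k\ge2$ and $\eta>s/10$. By (13), $\Psi\ge s^2/n$. The function $\varphi$ is convex on $[1,\infty)$, so
$$
\sum_i\varphi(s_i)\ge(s-1+k)\ln\frac{s-1}k\ge(s+1)\ln\frac{s-1}k .
$$
As $s\ge3$, this gives $\Phi\le(s+1)\ln k+2\le s\ln k+k+1$. Hence
$$
\Delta(u)\le5s\log_2k-\frac{s^2}n\le2(k+1)s-\frac{s^2}n .
$$

**Proof of (b).** Apply $1+\ln z\le z$ with $z=\theta/(800c\eta)$ to the last bound in (12). For $k\le100$ we get
$$
cE\le\frac\theta{800}+c\eta\ln\frac{800cks}\theta\le\frac\theta{800}+c\eta\ln\frac{10^6s}\theta .
$$
Moreover,
$$
\ln\frac{10^6s}\theta\le2\cdot10^6\,\frac sn\left(1+\ln\frac n\theta\right).
$$
Indeed, if $s\le n/2$, then $\theta\ge n/2$ and the left-hand side is at most $2\cdot10^6s/n$. If $s>n/2$, the left-hand side is at most $14+\ln(n/\theta)$.

Since $2\cdot10^6c<K/3$, (12) and (13) give $\Delta(u)\le\theta/800$. $\square$
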